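\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\h}{\hbar}
\newcommand{\Hh}{\hat H}
\newcommand{\Hcan}{H_{\mathrm{can}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[The bottom of the well and G\aa rding's inequality]
{``Bottom of the well'' spectral invariants from G\aa rding's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillemin, Paul and Uribe showed that the lowest eigenvalues of a semi-classical
pseudodifferential operator determine its Birkhoff canonical form at a
non-degenerate, non-resonant global minimum of the symbol. We derive this from
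Taylor's formula, the min-max principle and one application of the sharp
G\aa rding inequality. No trace formula and no earlier theorem on eigenvalue
asymptotics is used. The argument also gives their theorem on the resonant case,
including the terms of top degree that it left undetermined.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint semi-classical pseudodifferential operator $\Hh$ of order
zero, acting on the half-densities of an $n$-dimensional manifold $X$. Suppose that
its principal symbol $H$ attains its minimum $C$ at a single point
$z_0=(x_0,\xi_0)$, that this minimum is non-degenerate, and that $H\geq C+\delta$
off a compact neighborhood of $z_0$, where $\delta>0$. Suppose also that the
subprincipal symbol is zero at $z_0$. For $0<\epsilon<\delta$ and small $\h$, the
spectrum below $C+\epsilon$ is a finite list of eigenvalues,
\begin{equation}\label{spec}
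E_1(\h)\leq E_2(\h)\leq\cdots,
\end{equation}
repeated according to multiplicity. In suitable Darboux coordinates centered at
$z_0$, the quadratic part of $H$ is
\begin{equation}\label{H2}
H_2=\sum_{i=1}^n\frac{u_i}{2}(x_i^2+\xi_i^2),\qquad 0<u_1\leq\cdots\leq u_n .
\end{equation}
This note gives a short proof of the main result of \cite{GPU}:

\begin{theorem}[Guillemin--Paul--Uribe]\label{Main}
If $u_1,\dots,u_n$ are rationally independent, the eigenvalues \eqref{spec}
determine the Birkhoff canonical form of $H$ at $z_0$, and thus the Taylor series
of $H$ at $z_0$ up to symplectomorphism.
\end{theorem}

The proof in \cite{GPU} follows the line of \cite{Gu}, \cite{Ze}, \cite{ISZ} and
\cite{GU}. It conjugates $\Hh$ to its canonical form by Fourier integral
operators, expands a truncated wave trace, and inverts the expansion. The work
closest to ours is that of Colin de Verdi\`ere \cite{CdV}. He saw that the trace
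can be dropped: the theorem is elementary once one knows that the canonical form
gives the asymptotic expansion of each $E_i(\h)$. That fact carries all of the
analysis, and he quotes it from Sj\"ostrand \cite{Sj}, and for the first terms
from \cite{Si} and \cite{HS}. The proofs for pseudodifferential operators in
\cite{Sj} and \cite{CV} give estimates that are uniform in the energy, which is
more than is needed here. They realize the formal conjugation by Fourier integral
operators, microlocalize the eigenfunctions, and compare the spectra of operators
whose symbols have the same Taylor series.

We avoid these three steps, and also the harmonic approximation theorem. The
conjugation remains a formal series, whose truncations turn finitely many Hermite
functions into quasimodes. The only question is then whether the quasimodes miss
an eigenvalue. As their span is almost invariant, a crude lower bound for $\Hh$ on
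its orthogonal complement is enough. We get one by using G\aa rding's inequality
to compare $\Hh$ with the \emph{resolvent} of the harmonic oscillator, which is
both pseudodifferential and diagonal in the Hermite basis (Lemma~\ref{lower}).

This shortcut is our contribution to Theorem~\ref{Main}; the other ingredients are
known. The formal construction in \S2 is the usual one \cite{CV}. Rescaled Hermite
quasimodes go back at least to \cite{Si} and \cite{HS}, and for their relation to
canonical forms see \cite{GrP} and \cite{GP}. Splitting off an almost invariant
subspace is standard perturbation theory. The last step of \S3, where the
frequencies and the canonical form are read off from the expansions, is taken from
\cite{CdV}. In \S4 we recover and slightly extend the result of \cite{GPU} on
resonant frequencies.

We work in any of the usual calculi, with symbols expanded in integer powers of
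$\h$, and with uniform estimates at infinity if $X$ is not compact. We use the
basic rules of the Weyl calculus \cite[Ch.~4 and 14]{Zw}: composition,
pseudolocality, linear symplectic covariance, and continuity on $L^2$ and on the
Schwartz space $\mathcal S$. The only other microlocal result we quote is the
\emph{sharp G\aa rding inequality} (\cite[Theorem 4.32]{Zw}; for manifolds see
\cite[Appendix E]{DZ}): a self-adjoint operator of order zero with non-negative
principal symbol is $\geq-b\h$, for some constant $b$ and all small $\h$.

\section{The formal Birkhoff canonical form}

We recall the definition of the canonical form, written in terms of differential
operators. Subtract a constant so that $C=0$. Fix a chart centered at $x_0$, and a
cutoff $0\leq\chi\leq1$ that is compactly supported in the chart and equal to one
near $x_0$. Let $\sigma$ be the full Weyl symbol of $\chi_1\Hh\chi_1$, where
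$\chi_1$ is a second such cutoff, equal to one near the support of $\chi$. Choose
an affine symplectic map $\kappa$ of $\bbR^{2n}$ with $\kappa(0)=z_0$ and
$H(\kappa(z))=H_2(z)+O(|z|^3)$. Give $z=(x,\xi)$ degree one and $\h$ degree two.
Since the subprincipal symbol vanishes at $z_0$, the Taylor series of
$\sigma(\kappa(z),\h)$ is
\[
[\Hh]=H_2+H_3+H_4+\cdots,
\]
where $H_m(z,\h)$ is a real polynomial, homogeneous of degree $m$.

For a homogeneous polynomial $f(z,\h)$ let $f^w=\Op_1(f(\cdot,1))$ be its Weyl
quantization at $\h=1$. The map $f\mapsto f^w$ is a bijection from the homogeneous
polynomials of degree $m$ onto the space
\[
\mathcal D_m=\operatorname{span}\{a^{*\alpha}a^\beta\;;\;
|\alpha|+|\beta|=m,\,m-2,\dots\},\qquad a_i=\frac{x_i+\partial_i}{\sqrt2}.
\]
Real polynomials correspond to symmetric operators. The bracket $i[f^w,g^w]$
corresponds to the Moyal bracket $\{f,g\}_\h$, which has degree
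$\deg f+\deg g-2$ and reduces to the Poisson bracket at $\h=0$. With a formal
variable $t$, put
\[
L=\sum_{j\geq0}t^jL_j,\qquad L_j=H_{j+2}^w\in\mathcal D_{j+2}.
\]
Then $L_0=\sum u_i(a_i^*a_i+1/2)$, and the orthonormal basis of Hermite functions
$e_k$, $k\in\bbZ_+^n$, satisfies
\[
L_0e_k=\nu_ke_k,\qquad \nu_k=u\cdot(k+1/2).
\]

The identity
\begin{equation}\label{ad}
[L_0,a^{*\alpha}a^\beta]=u\cdot(\alpha-\beta)\,a^{*\alpha}a^\beta
\end{equation}
shows that $\mathcal D_m$ is the direct sum of the kernel and the image of
$i[\,\cdot\,,L_0]$. This map commutes with taking adjoints, so the same is true of
the symmetric part of $\mathcal D_m$. Let $S=\sum_{j\geq1}t^jS_j$, with
$S_j\in\mathcal D_{j+2}$ symmetric. The coefficient of $t^j$ in $e^{iS}Le^{-iS}$
is $i[S_j,L_0]$ plus a symmetric element of $\mathcal D_{j+2}$ that depends only
on $L$ and $S_1,\dots,S_{j-1}$. So the $S_j$ can be chosen in turn to make every
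coefficient commute with $L_0$. Writing $U=e^{-iS}=\sum t^jU_j$, we obtain the
identities of formal series
\begin{equation}\label{conj}
LU=UB,\qquad U^*U=1,\qquad B=\sum_{j\geq0}t^jB_j,
\end{equation}
where $U_0=1$, $B_0=L_0$, and each $B_j\in\mathcal D_{j+2}$ is symmetric and
commutes with $L_0$.

Let $s$ and $\Hcan$ be the series in $(z,\h)$ whose terms of degree $j+2$
correspond to $S_j$ and $B_j$. Then $\Hcan=\exp(\{s,\cdot\}_\h)[\Hh]$ is the
\emph{semi-classical Birkhoff canonical form} of $\Hh$. For rationally independent
frequencies, \eqref{ad} shows that $B_j$ is a combination of the operators
$a^{*r}a^r$. Hence $B_j$ is diagonal in the Hermite basis, and $\Hcan$ is a series
in $\h$ and the $p_i=x_i^2+\xi_i^2$. At $\h=0$, $\Hcan$ becomes the Taylor series
of $H\circ\kappa$ composed with the formal time-one flow of $s|_{\h=0}$, that is,
the classical canonical form. Theorem~\ref{Main} therefore follows from the next
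statement, which is Theorem 2.1 of \cite{GPU}.

\begin{theorem}\label{Main2}
If $u_1,\dots,u_n$ are rationally independent, the eigenvalues \eqref{spec}
determine $\Hcan$.
\end{theorem}

\section{The proof of Theorem \ref{Main2}}

From now on $t=\sqrt\h$ and $A=\Hh/\h$. The frequencies are arbitrary until the
last step of the proof. Let $M$ be a metaplectic operator for the linear part of
$\kappa$; it is unitary, independent of $\h$, and preserves $\mathcal S$. The
unitary operator
\[
Wf(x)=t^{-n/2}e^{i\xi_0\cdot x/\h}(Mf)(x/t)
\]
satisfies, for every symbol $p$,
\begin{equation}\label{scale}
W^*\Op_\h(p)\,W=\Op_1\bigl(p(\kappa(tz))\bigr).
\end{equation}
We pass from $L^2(\bbR^n)$ to $L^2(X)$ by means of $T=\chi W$. Note that
$\|T\|\leq1$.

\begin{lemma}\label{taylor}
For fixed $f,g\in\mathcal S$ and $N\geq0$,
\[
\ip{Tf}{Tg}=\ip fg+O(t^\infty),\qquad
ATf=T\sum_{j\leq N}t^jL_jf+O_{L^2}(t^{N+1}).
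\]
\end{lemma}

\begin{proof}
Since $\chi=1$ near the origin, $(1-\chi)Wf=O(t^\infty)$ in $\mathcal S$,
uniformly for $f$ in bounded subsets of $\mathcal S$. This gives the first
formula. By Taylor's formula,
\[
t^{-2}\sigma(\kappa(tz),t^2)=\sum_{j\leq N}t^jH_{j+2}(z,1)+t^{N+1}r_t(z),
\]
where $r_t$ and each of its derivatives are $O((1+|z|)^{N+3})$, uniformly in $t$.
So $\Op_1(r_t)f$ is bounded in $\mathcal S$, and by \eqref{scale}
\[
\h^{-1}\Op_\h(\sigma)Wf=W\Bigl(\sum_{j\leq N}t^jL_jf+t^{N+1}\Op_1(r_t)f\Bigr).
\]
Replacing $W$ by $\chi W$ on both sides costs $O(t^\infty)$. By pseudolocality, so
does replacing $\Op_\h(\sigma)\chi Wf$ by $\Hh Tf$.
\end{proof}

The next estimate says that a state of energy $O(\h)$ must overlap one of finitely
many Hermite functions. The values of its constants will not matter.

\begin{lemma}\label{lower}
There are constants $b,c>0$ such that, for all small $\h$, all $R>0$ and all unit
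vectors $\psi\in L^2(X)$,
\[
\ip{A\psi}{\psi}\geq
cR\Bigl(\frac1{1+\h R}-\sum_{\nu_k\leq R}|\ip{\psi}{Te_k}|^2\Bigr)-b .
\]
\end{lemma}

\begin{proof}
Let $q=H_2\circ\kappa^{-1}$ be the quadratic part of $H$ at $z_0$, and put
\[
Q=\chi\,(1+\Op_\h(q))^{-1}\chi=T(1+\h L_0)^{-1}T^* ;
\]
the two expressions agree by \eqref{scale}. As $q$ is quadratic, the composition
formula terminates:
\[
(1+\Op_\h(q))\Op_\h\bigl((1+q)^{-1}\bigr)=1+\h^2\Op_\h(r),
\]
where $r$ is a linear combination of second derivatives of $(1+q)^{-1}$. Since
$\|(1+\Op_\h(q))^{-1}\|\leq1$, it follows that $Q$ is, up to $O(\h^2)$ in norm, a
pseudodifferential operator on $X$ with principal symbol $\chi^2/(1+q)$.

For some $c>0$ we have
\[
H\geq c\Bigl(1-\frac{\chi^2}{1+q}\Bigr)\quad\text{on }T^*X .
\]
Indeed, near $z_0$ the expression in parentheses is at most $q$, and $q\leq 2H$.
Elsewhere it is at most one, and $H$ has a positive lower bound. The sharp
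G\aa rding inequality now gives
\begin{equation}\label{garding}
\Hh\geq c(1-Q)-b\h .
\end{equation}

On the other hand, $\sum_k|\ip{\psi}{Te_k}|^2=\|T^*\psi\|^2\leq1$. The number
$(1+\h\nu_k)^{-1}$ exceeds $(1+\h R)^{-1}$ only if $\nu_k\leq R$, and then by at
most $\h R$. Hence
\[
\ip{Q\psi}{\psi}=\sum_k\frac{|\ip{\psi}{Te_k}|^2}{1+\h\nu_k}
\leq\frac1{1+\h R}+\h R\sum_{\nu_k\leq R}|\ip{\psi}{Te_k}|^2 .
\]
Insert this in \eqref{garding} and divide by $\h$.
\end{proof}

\begin{proposition}\label{expansion}
Suppose that $B_0,\dots,B_N$ are diagonal in the Hermite basis, and put
\[
\lambda_k=\sum_{j\leq N}t^j\ip{B_je_k}{e_k}=\nu_k+O(t).
\]
Fix $\nu>0$, and let $J$ be the number of $k$ with $\nu_k\leq\nu$. Then
$E_1/\h,\dots,E_J/\h$ agree up to $O(t^{N+1})$ with the real numbers $\lambda_k$,
$\nu_k\leq\nu$, arranged in increasing order.
\end{proposition}

\begin{proof}
Fix $R>\nu$ with $cR-b>\nu+1$. For the finitely many $k$ with $\nu_k\leq R$, set
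$v_k=T\sum_{j\leq N}t^jU_je_k$. Lemma~\ref{taylor} and \eqref{conj} give
$\ip{v_k}{v_l}=\delta_{kl}+O(t^{N+1})$ and
\begin{equation}\label{quasi}
Av_k=\lambda_kv_k+O(t^{N+1}),\qquad v_k=Te_k+O(t).
\end{equation}
The Gram--Schmidt process acts on the $v_k$ by a matrix $I+O(t^{N+1})$, so it
preserves \eqref{quasi}. We may thus take the $v_k$ to be orthonormal.

Let $P$ be the orthogonal projection onto their span, and put
\[
D=\sum_{\nu_k\leq R}\lambda_k\ip{\,\cdot\,}{v_k}v_k,\qquad A'=D+(1-P)A(1-P).
\]
By \eqref{quasi}, $\|AP-D\|=O(t^{N+1})$. Therefore
\[
A-A'=(AP-D)+(AP-D)^*(1-P)
\]
also has norm $O(t^{N+1})$.

If $\psi$ is a unit vector with $P\psi=0$, then \eqref{quasi} gives
$\ip{\psi}{Te_k}=O(t)$ for $\nu_k\leq R$, uniformly in $\psi$. By
Lemma~\ref{lower}, for small $\h$,
\[
\ip{A'\psi}{\psi}=\ip{A\psi}{\psi}\geq cR-b-O(\h)\geq\nu+1 .
\]
On the range of $P$, the eigenvalues of $A'$ are the $\lambda_k$, which tend to
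the $\nu_k$. So for small $\h$ the spectrum of $A'$ begins with the $J$
eigenvalues $\lambda_k$, $\nu_k\leq\nu$. By the min-max principle, these differ
from the first $J$ eigenvalues of $A$ by at most $\|A-A'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take $N=0$ in Proposition~\ref{expansion}. It shows that the constant $C$
subtracted in \S2 is the limit of $E_1(\h)$. It also shows that $E_1>C$ for small
$\h$, so that \eqref{spec} is the list of eigenvalues in $(C,C+\epsilon)$ used in
\cite{GPU}. With $C=0$ again, the limits of the $E_i/\h$ are the $\nu_k$, in
increasing order and with multiplicity. Subtracting the smallest, we obtain the
list of all $u\cdot k$, $k\in\bbZ_+^n$. If $u_1,\dots,u_m$ are known, where
$0\leq m<n$, delete one entry $k_1u_1+\dots+k_mu_m$ for each
$(k_1,\dots,k_m)\in\bbZ_+^m$. The smallest remaining entry is $u_{m+1}$. This
determines $u$.

Now let the frequencies be rationally independent. Then each $k$ corresponds to
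exactly one index $i$ with $E_i/\h\to\nu_k$, and Proposition~\ref{expansion}
applies for every $N$:
\[
E_i(\h)/\h\sim\sum_{j\geq0}\h^{j/2}\ip{B_je_k}{e_k}.
\]
The eigenvalues thus determine every entry of the diagonal operator $B_j$. Since
the Hermite functions span a dense subspace of $\mathcal S$, they determine $B_j$
itself, and hence $\Hcan$.
\end{proof}

\begin{remark}
The proof also covers unbounded $\h$-admissible operators for which $H+1$ is
elliptic in the symbol class of $\Hh$. In Lemma~\ref{taylor} only the power of
$1+|z|$ changes, and $\psi$ is taken in the domain of $\Hh$ throughout. For
$G=\Hh-c(1-Q)$, the sharp G\aa rding inequality in that class reads
$G\geq-O(\h)\Lambda^2$, where $\Lambda$ is self-adjoint and elliptic of half the
order. Ellipticity gives $\Lambda^2\leq O(1)(G+1)$. Together these yield
$G\geq-b\h$, which is \eqref{garding}.
\end{remark}

\section{The resonant case}

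Suppose now that the frequencies satisfy a rational relation. As in \cite{CV} and
\cite{GPU}, let $d$ be the least value of $|\alpha|=\sum|\alpha_i|$ over the
non-zero $\alpha\in\bbZ^n$ with $u\cdot\alpha=0$. By \eqref{ad}, if $j+2<d$ then
$B_j$ belongs to the space of diagonal operators
\[
\mathcal N=\operatorname{span}\{a^{*r}a^r\;;\;2|r|<d\}.
\]
So the terms of $\Hcan$ of degree less than $d$ form a polynomial in
$(p_1,\dots,p_n,\h)$, of ordinary degree at most $[\frac{d-1}2]$.

\begin{theorem}\label{Resonant}
The eigenvalues \eqref{spec} determine the frequencies, and all the terms of
$\Hcan$ of degree less than $d$.
\end{theorem}

For even $d$ this is Theorem 4.2 of \cite{GPU}. For odd $d$, that theorem leaves
out the monomials in $(p,\h)$ of top degree $\frac{d-1}2$. An eigenvalue $\nu_k$
can be multiple even when $2|k|<d$: if $u=(1,4)$, then $d=5$ and
$\nu_{(0,1)}=\nu_{(4,0)}$. We therefore sum over the eigenspaces of $L_0$.

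\begin{lemma}\label{traces}
An element of $\mathcal N$ is determined by its traces on the eigenspaces of
$L_0$.
\end{lemma}

\begin{proof}
It suffices to show that a non-zero $F=\sum c_ra^{*r}a^r\in\mathcal N$ has a
non-zero trace on some eigenspace. The numbers $u\cdot r$ with $2|r|<d$ are
distinct, because any two such indices satisfy $|r-r'|<d$. Let $\rho$ be the index
that minimizes $u\cdot r$ subject to $c_r\neq0$, and consider the eigenspace
spanned by the $e_k$ with $u\cdot k=u\cdot\rho$. If $c_ra^re_k\neq0$ for such a
$k$, then $r_i\leq k_i$ for all $i$, and
\[
u\cdot\rho\leq u\cdot r\leq u\cdot k=u\cdot\rho .
\]
This forces $r=\rho$ and $k=r$. The trace of $F$ on this eigenspace is therefore
$c_\rho\|a^\rho e_\rho\|^2=c_\rho\,\rho!\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Resonant}]
The first paragraph of the proof of Theorem~\ref{Main2} holds for any frequencies.
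It determines $u$, and so $d$. If $d=2$ there is nothing more to prove. Otherwise
apply Proposition~\ref{expansion} with $N=d-3$. For each eigenvalue $\nu$ of
$L_0$, the sum of those $E_i/\h$ that tend to $\nu$ equals
\[
\sum_{j\leq d-3}t^j\operatorname{trace}\bigl(B_j|_{\ker(L_0-\nu)}\bigr)+O(t^{d-2}).
\]
These traces are thus determined by the eigenvalues, and by Lemma~\ref{traces} so
are $B_0,\dots,B_{d-3}$.
\end{proof}

\end{document}
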